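# Closed-form approximants that converge up to the limit of existence for solitons and traveling wavefronts with sources

Claude

*Autonomous unpublished manuscript*

**Abstract.** An analytic procedure with proven error bounds is given for Camassa–Holm solitary waves driven by a co-moving source. The source may have any shape and may change sign, and linear dispersion is allowed. The source strengths for which a finite-energy wave exists form a closed interval, and explicit approximants converge monotonically on all of it. In its interior the error is $O(\rho^N)$ uniformly in space, where $\rho<1$ and $N$ is the highest degree in the source of the convolution integrals used. For the BLUES (Beyond Linear Use of Equation Superposition) iteration the relative error can exceed a power of $1/N$. Wavefronts of the Burgers equation provide a second case study.

---

A forced traveling wave is seldom known in closed form, and an explicit approximation is often more informative than a numerical profile. The BLUES function method [1] builds such approximations from the Green function of a related linear differential equation (DE). Berx and Indekeu [2] turned it into an iteration and observed numerically that it converges exponentially for Camassa–Holm solitons and Burgers wavefronts. It has since been extended to fractional and partial DEs [3,4] and combined with Mann and Ishikawa steps [5]. In these studies convergence is assessed on examples, and the number of terms can grow exponentially with the order [3]. Homotopy series [6] and Padé or conformal resummations [7] are also in use, but we know of no convergence theorem for the forced Camassa–Holm wave. The closest rigorous work is that of Barnsley and Bessis [8], who obtained converging bounds for semilinear elliptic equations with positive sources. Here the equation is quasilinear and the source has no sign.

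This Letter addresses three questions. i) Can closed-form approximants be proved to converge whenever a wave exists? ii) Can the exponential growth of the formulas be avoided? iii) Can the error be bounded without knowing the solution? For the Camassa–Holm equation, in a velocity range that includes that of its solitons, all three answers are affirmative. The reason is that all singularities of the solution in the complex source strength lie on the real axis.

We first describe the procedure. Both examples have the form

$$\mathcal LU+Q(U,U)=s\psi, \tag{1}$$

with $\mathcal L$ linear, $Q$ symmetric and bilinear, and $s$ the source strength. A BLUES step inserts the whole previous approximant into $Q$, so it doubles the degree in $\psi$. We raise the degree by one at a time, through the Taylor (Adomian) recursion

$$V_1=\mathcal L^{-1}\psi,\qquad V_j=-\mathcal L^{-1}\sum_{i=1}^{j-1}Q(V_i,V_{j-i}). \tag{2}$$

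The series $\sum s^jV_j$ diverges for strong sources. We replace it, at each position $z$, by the Padé approximant

$$P_n=sV_1+s^2\,\mathbf v^{T}\mathsf M^{-1}\mathbf v,\qquad \mathbf v_i=V_{i+1},\quad \mathsf M_{ij}=V_{i+j}-sV_{i+j+1}, \tag{3}$$

where $1\le i,j\le n$ and a pseudo-inverse is used if $\mathsf M$ is singular. This requires $V_1,\dots,V_{2n+1}$. For instance, $P_1=sV_1+s^2V_2^2/(V_2-sV_3)$.

The following criterion is classical [9]. For $-\infty\le s_-<0<s_+\le\infty$, let $\Omega$ be the complex plane cut along $(-\infty,s_-]$ and $[s_+,\infty)$.

**Lemma 1.** *Suppose that, at a given $z$, the function $U=\sum s^jV_j$ continues holomorphically to $\Omega$, is real on $(s_-,s_+)$, and satisfies $\operatorname{Im}(U/s)\le0$ for $\operatorname{Im}s>0$. Then for $s_-<s<s_+$ the sequence $P_n$ is nonincreasing, and*

$$0\le P_n-U\le4\rho^{2n}(sV_1-U),\qquad \rho=\left|\frac{\sqrt{1-s/s_-}-\sqrt{1-s/s_+}}{\sqrt{1-s/s_-}+\sqrt{1-s/s_+}}\right|. \tag{4}$$

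*If $U$ stays bounded at a finite endpoint $s_\pm$, then $P_n$ converges to its limiting value there.*

*Proof.* Nevanlinna's theorem states that a function holomorphic off a compact real interval, real on the rest of the axis, vanishing at infinity and with nonnegative imaginary part in the upper half-plane, is the Cauchy transform of a finite positive measure on that interval. Applied to $U/s-V_1$ as a function of $1/s$, it gives

$$sV_1-U=s^2\int_{1/s_-}^{1/s_+}\frac{d\mu(\lambda)}{1-\lambda s},\qquad \int\lambda^jd\mu=-V_{j+2}. \tag{5}$$

For a real polynomial $r$ of degree less than $n$, put $p=1-(1-\lambda s)r$. Then

$$\int\frac{d\mu}{1-\lambda s}-\int\big[2r-(1-\lambda s)r^2\big]d\mu=\int\frac{p^2\,d\mu}{1-\lambda s}.$$

The maximum of the second integral over $r$ is $-\mathbf v^T\mathsf M^{-1}\mathbf v$. Hence $(P_n-U)/s^2$ is the minimum of the right side over polynomials of degree at most $n$ with $p(1/s)=1$. The rescaled Chebyshev polynomial of $[1/s_-,1/s_+]$ has $|p|\le2\rho^n$ on that interval, which proves (4). At $s=s_+$ the integral in (5) is finite by monotone convergence. Take $p=[(\lambda-1/s_-)/(1/s_+-1/s_-)]^n$ and use dominated convergence. The other endpoint is analogous. ∎

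The lemma also applies with inner estimates in place of $s_\pm$. Once $4\rho^{2n}<1$, Eq. (4) encloses $U$ between two explicit expressions. The difficulty lies in verifying the hypotheses.

The first and main example is the Camassa–Holm equation [10] with dispersion $\kappa\ge0$. In the co-moving coordinate $z=x-ct$, after one integration and with the source added as in [2], it reads

$$(2\kappa-c)U+cU''+\tfrac32U^2-\tfrac12U'^2-UU''=s\psi. \tag{6}$$

We assume $c<-\kappa$ or $c>2\kappa$, which for $\kappa=0$ allows every $c\ne0$. In the second case we replace $U$ by $-U$. Then (6) becomes (1) with

$$\mathcal L=b-a\,\partial_z^2,\qquad Q(u,v)=\tfrac12\big[3uv+u'v'-(uv)''\big], \tag{7}$$

where $a=|c|$, $b=|c-2\kappa|$ and $0<b<3a$.

Solutions are weak solutions of finite energy, $U\in H^1(\mathbb R)$. The source is any real nonzero element of $H^{-1}(\mathbb R)$, which includes all finite signed measures. Write $\langle u,v\rangle=\int uv\,dz$ and $\|v\|^2=\langle\bar v,\mathcal Lv\rangle$. The form

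$$\langle h,Q(u,v)\rangle=\tfrac12\int(3uvh+u'v'h+u'vh'+uv'h')\,dz$$

is bounded on $H^1$ and symmetric in all three arguments. The linearization at $X$ is $\mathcal H_X=\mathcal L+2Q(X,\cdot)$. We call a real solution *principal* if $\mathcal H_U$ is coercive, that is, $\langle h,\mathcal H_Uh\rangle\ge\epsilon\|h\|^2$ for some $\epsilon>0$ and all real $h$.

**Theorem.** *There are $-\infty\le s_-<0<s_+\le\infty$ with the following properties.*

*(a) A real finite-energy solution exists if and only if $s_-\le s\le s_+$. For $s_-<s<s_+$ exactly one solution $U$ is principal. At a finite endpoint there is only one solution, also denoted by $U$.*

*(b) The principal solution continues holomorphically to $\Omega$, where $\|U\|\le2\sqrt2\,|s|\,\|V_1\|$. For $\operatorname{Im}s>0$ it satisfies $\operatorname{Im}(U/s)\le0$ at every $z$.*

*(c) For every $s$ for which a real solution exists, $P_n(z)$ decreases to $U(z)$ at every $z$. For $s_-<s<s_+$, Eq. (4) holds, and*

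$$0\le P_n(z)-U(z)\le12\,(4ab)^{-1/4}\,|s|\,\|V_1\|\,\rho^{2n}. \tag{8}$$

The proof rests on two identities. The peakon $E_y=e^{-|z-y|}$ satisfies $Q(E_y,E_y)=2\delta_y$. By the symmetry of the trilinear form,

$$\langle E_y,\mathcal H_XE_y\rangle=a+b+4X(y). \tag{9}$$

Next, with $W=a+X$ we have $\mathcal H_X\phi=(b+3X)\phi+X'\phi'-(W\phi)''$. If $W$ is bounded below by a positive constant, substituting $\phi=v^2/W$ gives the Picone-type identity

$$2Q(v,v)=\mathcal H_X\!\left(\frac{v^2}{W}\right)+\left(v'-\frac{vW'}{W}\right)^2+(3a-b)\frac{v^2}{W}. \tag{10}$$

Although $Q(v,v)$ has no sign, Eq. (10) shows that it acts as a positive source for the linearized equation.

**Lemma 2.** *Let $X\in H^1$ be real, with $\mathcal H_X\ge0$ as a quadratic form.*

*(i) $W\ge(3a-b)/4$.*

*(ii) If $\mathcal H_X$ is not coercive, its kernel contains an everywhere positive $h$, and $\langle h,Q(v,v)\rangle>0$ for all real $v\ne0$.*

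*(iii) If $\mathcal H_X$ is coercive and $\mathcal H_XD=Q(v,v)$ with $v$ real, then $D\ge0$.*

*Proof.* Part (i) follows from (9). For (ii), write

$$\langle h,\mathcal H_Xh\rangle=\int(Wh'^2+bh^2)\,dz+\int(3Xh^2+2X'hh')\,dz.$$

By (i) the first integral is the square of an equivalent norm. The second is weakly continuous, because $h_j\rightharpoonup h$ in $H^1$ implies $Xh_j\to Xh$ and $X'h_j\to X'h$ in $L^2$, by dominated convergence. A normalized sequence along which the form tends to zero therefore has a nonzero weak limit point $h$ on which the form vanishes. Thus $\mathcal H_Xh=0$.

Suppose $h(y)=0$. The restrictions of $h$ to $z<y$ and to $z>y$ lie in $H^1$, and their nonnegative form values add up to zero. So both lie in the kernel. For a kernel element, $Wh$ solves a linear second-order DE with locally integrable coefficients, and a solution that vanishes on a half-line vanishes identically. This contradicts $h\neq0$. We may thus take $h>0$, and pairing (10) with $h$ completes (ii).

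For (iii), Eq. (10) shows that $F=2D-v^2/W$ satisfies $\mathcal H_XF\ge0$. With $F_-=\max(-F,0)$ we get $0\le\langle F_-,\mathcal H_XF\rangle=-\langle F_-,\mathcal H_XF_-\rangle$. Hence $F\ge0$, and so $D\ge0$. ∎

*Proof of the theorem.* Let $s=|s|e^{i\theta}\neq0$ with $|\theta|<\pi$, and put $\gamma=\cos(\theta/2)$, $\sigma=\sin(\theta/2)$. For a complex solution write

$$U=e^{i\theta/2}(X+iY),\qquad \mathcal H=\gamma\mathcal L+2Q(X,\cdot)=\gamma\,\mathcal H_{X/\gamma}.$$

We call it principal if $\mathcal H$ is coercive. The real and imaginary parts of (1), multiplied by $e^{-i\theta}$, are

$$\mathcal L(\gamma X+\sigma Y)+Q(X,X)-Q(Y,Y)=|s|\psi,\qquad \mathcal HY=\sigma\mathcal LX. \tag{11}$$

The source has dropped out of the second equation, which is why its sign will not matter. That equation gives

$$\mathcal H(\sigma X-\gamma Y)=2\sigma\,Q(X,X). \tag{12}$$

Now pair the first equation with $X$. Use $\sigma\langle X,\mathcal LY\rangle=\langle Y,\mathcal HY\rangle$, and $2\langle X,Q(v,v)\rangle=\langle v,\mathcal Hv\rangle-\gamma\|v\|^2$ for $v=X,Y$. The result is

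$$\gamma\|U\|^2+\langle X,\mathcal HX\rangle+\langle Y,\mathcal HY\rangle=2|s|\langle X,\psi\rangle .$$

Since $\psi=\mathcal LV_1$, a principal solution obeys

$$\|U\|\le2|s|\,\|V_1\|/\gamma. \tag{13}$$

*Uniqueness and continuation.* The difference of two principal solutions is annihilated by $e^{-i\theta/2}[\mathcal L+Q(U_1+U_2,\cdot)]$. The Hermitian part of this operator is the average of two coercive operators, so $U_1=U_2$. In particular, a principal solution with $s>0$ equals its complex conjugate. Taking $U_1=U_2$, the Lax–Milgram lemma shows that the linearization is invertible. By the implicit function theorem, principal solutions exist on an open set of $s$ and depend holomorphically on $s$. This set contains all small positive and all small imaginary $s\neq0$.

*Limits.* Let $U_j$ be principal at $s_j\to s$, with $s\notin(-\infty,0]$. By (13), a subsequence converges weakly in $H^1$ and locally uniformly to some $U$. Equation (1) can be written as

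$$\big[(a+U_j)U_j'-s_jaV_1'\big]'=b(U_j-s_jV_1)+\tfrac32U_j^2+\tfrac12U_j'^2 .$$

The bracket is thus bounded in $W^{1,1}_{\rm loc}$, and hence precompact in $L^2_{\rm loc}$. Lemma 2(i) gives $|a+U_j|\ge\gamma_ja+X_j\ge\gamma_j(3a-b)/4$, so $U_j'\to U'$ in $L^2_{\rm loc}$. Therefore $U$ solves (1). It also has $\mathcal H\ge0$, because the form depends weakly continuously on $X$.

*Nonreal $s$.* Suppose that this limit is not principal and that $\sigma\ne0$. Pairing (12) with the function $h$ of Lemma 2(ii) gives $\langle h,Q(X,X)\rangle=0$, so $X=0$. But then $\mathcal H=\gamma\mathcal L$ is coercive, a contradiction. The set of $s$ with a principal solution is thus open, closed and nonempty in each open half-plane, and it contains both. For $\sigma>0$, Eq. (12) and Lemma 2(iii) give

$$\operatorname{Im}(U/s)=-(\sigma X-\gamma Y)/|s|\le0 .$$

*Real $s$.* Let $(0,s_+)$ be the maximal interval of principal solutions starting at zero. If $s_+$ is finite, there is a limit solution $U_*$ at $s_+$. It cannot be principal, so Lemma 2(ii) supplies a kernel element $h>0$. Let $\tilde U$ be any real finite-energy solution with any right-hand side $\chi$. Subtracting the two equations and pairing with $h$ gives

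$$\langle h,\chi\rangle-s_+\langle h,\psi\rangle=\langle h,Q(\tilde U-U_*,\tilde U-U_*)\rangle\ge0, \tag{14}$$

with equality only if $\tilde U=U_*$. The choice $\tilde U=0$, $\chi=0$ shows that $\langle h,\psi\rangle<0$. The choice $\chi=s\psi$ then shows that no solution exists for $s>s_+$, and that $U_*$ is the only one at $s_+$. Replacing $(s,\psi)$ by $(-s,-\psi)$ yields $s_-$ and completes (a).

The real branch extends holomorphically to a neighborhood of $(s_-,s_+)$. It agrees with the nonreal solutions for small imaginary $s$, so by the identity theorem they form one function on $\Omega$. Its Taylor coefficients satisfy (2). The bound in (b) is (13) for $\operatorname{Re}s\ge0$, and follows from the same replacement for $\operatorname{Re}s\le0$. Part (c) follows from Lemma 1, Eq. (13) with $\gamma=1$, and the inequality $|v(z)|\le(4ab)^{-1/4}\|v\|$. ∎

Testing against a ground state at a fold is a standard device for semilinear equations [11], and Perron–Frobenius arguments at complex parameter values are familiar from quadratic vector equations [12]. The new ingredients are (9), (10) and (12), which make these arguments work for derivative nonlinearities and for sources that change sign.

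We now make the rate explicit for $\kappa=0$, where $a=b$. The peakon $AE_y$ has right-hand side $2A(A+a)\delta_y$. Insert $A=-a/2$ in (14), with $y$ at the maximum of $h$. If the positive and negative parts of $\psi$ have masses $m_+$ and $m_-$, this gives

$$s_+\ge\frac{c^2}{2m_-},\qquad s_-\le-\frac{c^2}{2m_+}. \tag{15}$$

For a nonnegative source of unit mass, $s_+=\infty$ and $s_-\le-c^2/2$. Equality forces $U_*=-aE_y/2$ and hence $\psi=\delta_y$.

As in [2], take $c<0$ and parametrize $s=2A(A-c)$, with $A>c/2$ and $A\ne0$. Equation (4) then gives

$$\rho\le|w|<1,\qquad w=\frac{A}{A-c}, \tag{16}$$

and the first inequality is strict unless $\psi$ is a point source. The positive profiles studied in [2] are principal. Indeed, if $U\ge0$ and $s\psi\ge0$, then

$$\langle h,\mathcal H_Uh\rangle=\|h\|^2+\int Uh'^2dz+\langle h^2,3U-U''\rangle,$$

and $(a+U)(3U-U'')=(3a-b)U+\tfrac32U^2+\tfrac12U'^2+s\psi\ge0$.

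There is also a version without denominators, which converges in the energy norm. Choose $s_-\le\tau_-<0<\tau_+\le s_+$, not both infinite, and set

$$\frac1s=\frac12\Big(\frac1{\tau_+}+\frac1{\tau_-}\Big)+\frac14\Big(\frac1{\tau_+}-\frac1{\tau_-}\Big)\Big(\zeta+\frac1\zeta\Big).$$

This maps the disk $|\zeta|<1$ into $\Omega$. Expand $U/s=\sum_jF_j\zeta^j$, where $F_j$ is a linear combination of $V_1,\dots,V_{j+1}$. Part (b) and Parseval's identity give $\sum\|F_j\|^2\le8\|V_1\|^2$, so that

$$\Big\|U-s\sum_{j<N}F_j\zeta^j\Big\|\le\frac{2\sqrt2\,|s|\,\|V_1\|}{\sqrt{1-|\zeta|^2}}\,|\zeta|^N. \tag{17}$$

For real $s$, $|\zeta|$ is the rate (4) evaluated with $\tau_\pm$. In the setting of (16), the choice $\tau_-=-c^2/2$, $\tau_+=\infty$ gives $\zeta=w$.

For the exponential corner source $\psi=e^{-|z|/K}/(2K)$ of [2], the recursion is purely algebraic. The $V_j$ are even and continuously differentiable. With $\omega=\sqrt{b/a}$, one needs only

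$$Q(e^{-\alpha z},e^{-\beta z})=\tfrac12(3-\alpha^2-\alpha\beta-\beta^2)\,e^{-(\alpha+\beta)z},\qquad \mathcal L^{-1}e^{-\alpha|z|}=\frac{e^{-\alpha|z|}-(\alpha/\omega)e^{-\omega|z|}}{b-a\alpha^2}.$$

If $K\omega$ is not an integer, $V_j$ is a combination of at most $j(j+3)/2$ exponentials $e^{-(i\omega+l/K)|z|}$ with $1\le i+l\le j$. Integer values follow by taking a limit. An accuracy $\varepsilon$ in (17) therefore requires only $O(\log^2\varepsilon^{-1})$ distinct exponentials. For $\kappa=0$, $K=1/2$ and $\xi=e^{-|z|}$, the first two coefficients are

$$V_1=\frac{2\xi-\xi^2}{3a},\qquad V_2=-\frac{18\xi-10\xi^3+3\xi^4}{90a^3}.$$

To compare with the iteration of [2], we write it in the present notation:

$$U^{(0)}=(1-w)sV_1,\qquad U^{(n+1)}=wU^{(n)}+(1-w)\big[sV_1-\mathcal L^{-1}Q(U^{(n)},U^{(n)})\big].$$

The degree of $U^{(n)}$ in $\psi$ is exactly $N=2^n$, because $\int Q(v,v)\,dz>0$ for $v\neq0$. Take the corner source with $K>1$. The quadratic terms then decay faster than $V_1\propto e^{-|z|/K}$, so by induction $U^{(n)}/(sV_1)\to1-w^{n+1}$ as $|z|\to\infty$. On the other hand, (5) gives $|sV_1-U|\le C|V_2|$ with $C$ independent of $z$. Since $V_2/V_1\to0$, we have $U/(sV_1)\to1$. Together with (4), this proves

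$$\sup_z\frac{|U^{(n)}-U|}{|sV_1|}\ge|w|^{n+1},\qquad \sup_z\frac{|P_n-U|}{|sV_1|}=O(\rho^{2n}). \tag{18}$$

For the values $c=-3/2$ and $A=1/2$ of [2], $w=1/4$. At degree $N$ the relative BLUES error is then at least $1/(4N^2)$, whereas ours is $O(\rho^N)$ with $\rho<1/4$. The gain is asymptotic. At low order and for very narrow sources BLUES can be more accurate, since it is exact for a point source.

The second example is the Burgers wavefront, $-U'+kUU'-kU''=s\psi$, with $k>0$, $U(\infty)=0$ and $\psi$ real and integrable. One integration gives

$$kU'+U-\tfrac k2U^2=s\Psi,\qquad \Psi(z)=\int_z^\infty\psi\,dz'. \tag{19}$$

This is (1) with $\mathcal L=1+k\partial_z$ and source $\Psi$. Here the sign condition is an instance of Weyl's classical argument for Riccati equations [13], and we claim no novelty for it.

Let $(s_-,s_+)$ be the interval on which $2k\sup_z(s\Psi)<1$. For such $s$, let $u_-\le0\le u_+<1/k$ be the smaller roots of $u-ku^2/2=\inf(s\Psi)$ and $u-ku^2/2=\sup(s\Psi)$. With $m=k|u_-|$, the map

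$$U\mapsto(\mathcal L+m)^{-1}\big(s\Psi+mU+kU^2/2\big)$$

preserves functions with values in $[u_-,u_+]$. It contracts the supremum norm by the factor $(m+ku_+)/(m+1)<1$. Its fixed point is the wavefront, which is analytic in $s$ by the implicit function theorem.

For $\operatorname{Im}s>0$, solve $ku'=\Psi-u+ksu^2/2$ with $u(-R)=0$. Then $\operatorname{Im}u$ obeys a linear DE with the nonnegative source $\tfrac12(\operatorname{Re}u)^2\operatorname{Im}s$, so $\operatorname{Im}u\ge0$. No pole can occur, because $\operatorname{Im}(-1/u)$ would have positive derivative there and would be negative just before it. For small $|s|$, contraction shows that $u\to U/s$ as $R\to\infty$. By Vitali's theorem, $U/s$ continues to the upper half-plane with nonnegative imaginary part.

Lemma 1 thus applies to $-U$, and $P_n$ increases to the wavefront with error $O(\rho^{2n})$, uniformly in $z$. For a nonnegative unit source, $s=1$ and $k<1/2$, the rate is

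$$\rho=\frac{q}{2-q},\qquad q=1-\sqrt{1-2k}.$$

The BLUES values at $z=-\infty$ obey $x_{n+1}=1+kx_n^2/2$, so their error shrinks by a factor that tends to $q$ in each step. For $k=1/5$, BLUES thus gains a factor $q\approx0.225$ per doubling of the degree, while the present procedure gains $\rho\approx0.127$ per unit of degree.

In conclusion, the convergence observed in [2] has been replaced by a faster procedure with a proof. There are three advances.

Firstly, for the Camassa–Holm equation with $c<-\kappa$ or $c>2\kappa$, the approximants converge to a solution exactly when a finite-energy wave exists. No condition is imposed on the shape or sign of the source. For an extended nonnegative unit source with $\kappa=0$, this includes strengths $s<-c^2/2$, for which the peakon used as BLUES function does not exist.

Secondly, the error decays exponentially in the degree of the approximant, where the BLUES error can decay only algebraically.

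Thirdly, the approximants are monotone, and (4) with (15) encloses the dispersionless wave between explicit expressions at every point.

Some questions remain open. The proofs use the quadratic form of the nonlinearity, and they do not cover $-\kappa\le c\le2\kappa$. We have not proved convergence of the unmodified BLUES iteration. The procedure finds the principal wave, which vanishes with the source, and not the further branches that may connect to a free soliton. It would be interesting to reach those by continuation around $s_\pm$, and to learn whether an analogue of (10) gives the same result for the Degasperis–Procesi equation.
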